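# ON THE SEPARATION OF VARIABLES FOR QUANTIZED ENVELOPING ALGEBRAS

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** *Caldero proved that the fundamental central elements of $U_q(\mathfrak g)$ form a Gröbner base, and obtained an explicit base of $U_q(\mathfrak g)$ over its center. We prove this by a counting argument which uses no formula for the central elements. Independently, we give short proofs of his separation theorem for $A$-forms and of his description of the Joseph–Letzter filtration of $U(\mathfrak{sl}_{n+1})$. Two side assertions of his article are shown to be incorrect.*

## 0. Introduction.

**0.1.** Let $\mathfrak g$ be a complex semi-simple Lie algebra of rank $n$. By Kostant [12], $U(\mathfrak g)$ is the tensor product of its center with a space of harmonic elements. Joseph and Letzter [10] proved an analogue for the ad-finite part $\mathcal F_q$ of the quantized enveloping algebra $U_q$, and Baumann [1] gave another proof with crystal bases.

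Caldero [5] made freeness explicit for the whole of $U_q$. Let $Z_q$ be the center and $z_1,\dots,z_n$ the fundamental central elements. A reduced decomposition of $w_0$ determines a filtration of $U_q$ and a set $\mathcal M$ of PBW monomials, see 1.2. Our main purpose is to prove Theorem 1 of [5] in its full form, [5, Theorem 3.2].

**Theorem 1.** *For every reduced decomposition of $w_0$:*

*(i) if $u\in\sum_iU_qz_i$, then $\operatorname{Gr}u\in\sum_i(\operatorname{Gr}U_q)\operatorname{Gr}z_i$;*

*(ii) $\operatorname{Gr}U_q$ is free over $\operatorname{Gr}Z_q$, with base $\operatorname{Gr}\mathcal M$;*

*(iii) $U_q$ is free over $Z_q$, with base $\mathcal M$.*

**0.2.** The difficulty is to find the leading term of $z_i$. In [5], $z_i$ is written as a quantum trace, and its leading term is read from the results of two earlier articles. For $\mathfrak{gl}_N$ and one reduced decomposition, Futorny and Hartwig [9] find it by comparing the terms of a quantum determinant.

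We never compute $z_i$. The leading term of a central element is central in $\operatorname{Gr}U_q$, and this leaves one candidate for each dominant weight. An elementary bound then leaves only as many candidates as there are independent central elements, so every candidate occurs. The complete proof is 2.1–2.4. It uses no quantum trace, $R$-matrix, Rosso form or Harish-Chandra map.

Linear systems like that of 2.1 were solved by De Concini, Kac and Procesi [7], and by Caldero [4] for $U_q(\mathfrak n)$. What we add is the bound and the count.

**0.3.** The remaining sections treat the specialization theorems of [5], and are not needed for Theorem 1. Let $A=\mathbb C[q]_{(q-1)}$, let $\mathcal F_A$ and $Z_A$ be the $A$-forms of $\mathcal F_q$ and $Z_q$, and let $\phi$ be specialization at $q=1$, see 3.1.

**Theorem 2.** (cf. [5, Theorem 2.4]) *There is an $\operatorname{ad}U_A$-submodule $H_A$ such that multiplication $Z_A\otimes_AH_A\to\mathcal F_A$ is bijective. It can be chosen so that $\phi(H_A)$ is the symmetrization of Kostant's harmonic space.*

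It is also asserted in [5] that $\mathbb C(q)H_A$ can be taken homogeneous for the Joseph–Letzter decomposition. This fails in type $G_2$, see 3.5, and we claim it in neither Theorem 2 nor Theorem 3.

For $\mathfrak g=\mathfrak{sl}_{n+1}$ and $\lambda=\sum\lambda_i\varpi_i$, put $h(\lambda)=\sum i\lambda_i$ and $z(\lambda)=\sum(i+1)\lambda_i$. Let $\sqsubseteq$ be an additive total order on weights which refines dominance and compares $h$ first. Let $(\mathcal F_{A,\lambda})$ be the corresponding Joseph–Letzter filtration, and $(U_k)$ the natural filtration of $U(\mathfrak g)$.

**Theorem 3.** (cf. [5, Theorem 4.3 and (2.5.1)]) *There are $\operatorname{ad}U_A$-submodules $H_A^\kappa$, $\kappa\in P^+$, and elements $D_1,\dots,D_n\in Z_A$ such that, with $D^\nu=\prod D_i^{\nu_i}$,*
$$\mathcal F_{A,\lambda}=\bigoplus_{\kappa+\nu\sqsubseteq\lambda}H_A^\kappa D^\nu,\qquad U_k=\bigoplus_{h(\kappa)+z(\nu)\le k}\phi(H_A^\kappa)\,\phi(D^\nu).$$

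For these two results we use the $R$-matrix, Kostant's theorem and an argument of Baumann. One Gaussian elimination replaces the Quillen–Suslin theorem, the appendix of [5] and the polynomiality of $Z_A$. The substitution $g\mapsto g-1$ replaces the theorems of Hesselink and of Lascoux–Leclerc–Thibon. The parametrizations by canonical bases in [5, 3.4–3.5] are not discussed here.

## 1. Preliminaries and notations.

**1.1.** The symbols $\alpha_i,\varpi_i,\rho,P,P^+,Q^+,w_0$ have their usual meaning. The height $\operatorname{ht}$ is extended linearly, and the invariant form $(\,,\,)$ is scaled to be integral on $P$. We write $\mu\le\lambda$ if $\lambda-\mu\in Q^+$.

The $\mathbb C(q)$-algebra $U_q$ has the usual generators $E_i$, $F_i$ and $K_\nu$, $\nu\in P$. Put $K_i=K_{\alpha_i}$. Then $K_\nu E_i=q^{(\nu,\alpha_i)}E_iK_\nu$, and $[E_i,F_j]$ is a multiple of $\delta_{ij}(K_i-K_i^{-1})$. In the adjoint action $K_\nu$ acts by conjugation, and
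$$\operatorname{ad}E_i(u)=E_iu-K_iuK_i^{-1}E_i,\qquad \operatorname{ad}F_i(u)=(F_iu-uF_i)K_i.\tag{1.1.1}$$

The Joseph–Letzter decomposition [10], [3] is
$$\mathcal F_q=\bigoplus_{\lambda\in P^+}\mathcal F^\lambda,\qquad \mathcal F^\lambda=\operatorname{ad}U_q(K_{-2\lambda})\simeq V_q(\lambda)^*\otimes V_q(\lambda).$$
By definition, $z_\lambda$ spans the invariant line of $\mathcal F^\lambda$, and $z_i=z_{\varpi_i}$. Thus the $z_\lambda$ are central and linearly independent. This is all that Section 2 needs from the decomposition. We put $z^\lambda=\prod z_i^{\lambda_i}$.

**1.2.** Fix a reduced decomposition $w_0=s_{i_1}\cdots s_{i_N}$, and put $\beta_k=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}$. For $b\in\mathbb N^N$, let $|b|=\sum b_k\beta_k$, and let $E^b$, $F^b$ be the ordered products of the $E_{\beta_k}^{b_k}$, resp. $F_{\beta_k}^{b_k}$.

The *monomials* $F^aK_\nu E^b$ form a base of $U_q$. Such a monomial has

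- *height* $\operatorname{ht}(|a|+|b|)$;
- *degree* $(\operatorname{ht}(|a|+|b|),a,b)\in\mathbb N^{2N+1}$;
- *level* $\frac12(|a|-\nu)\in\frac12P$.

Degrees are ordered lexicographically. By [6, Proposition 1.7] they define an algebra filtration, and we write $\operatorname{Gr}u$ for the leading term of $u$. In $\operatorname{Gr}U_q$ the torus relations are unchanged, every $E_\beta$ commutes with every $F_\gamma$, and for $k<l$
$$E_{\beta_k}E_{\beta_l}=q^{(\beta_k,\beta_l)}E_{\beta_l}E_{\beta_k},\qquad F_{\beta_k}F_{\beta_l}=q^{\sigma(\beta_k,\beta_l)}F_{\beta_l}F_{\beta_k}.\tag{1.2.1}$$

The sign $\sigma$ depends on a convention. It is $1$ if $F_\beta$ is defined by the same braid automorphisms as $E_\beta$. It is $-1$ if $F_\beta$ is the image of $E_\beta$ under the linear anti-automorphism exchanging $E_i$ and $F_i$. The proof in [6] applies to both choices, and we treat them together. Put $\lambda'=-w_0\lambda$ if $\sigma=1$, and $\lambda'=\lambda$ if $\sigma=-1$. Define $i'$ by $\varpi_{i'}=\varpi_i'$.

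**Definition.** $\mathcal M$ is the set of monomials $F^aK_\nu E^b$ such that, for every $i$,
$$\prod_{k:\,i_k=i'}a_k\prod_{k:\,i_k=i}b_k=0.$$

The formulas of [5] correspond to $\sigma=-1$. For $\sigma=1$ the index $i'$ is needed, in agreement with [9].

## 2. Gröbner bases and central elements.

**2.1.** For $\mu\in P^+$, put $b(\mu)_k=\langle\mu,\alpha_{i_k}^\vee\rangle$ and
$$X_\mu=F^{b(\mu')}K_{-\mu-w_0\mu}E^{b(\mu)}.$$
Every simple reflection occurs in $w_0$, so distinct $X_\mu$ have distinct degrees.

**Lemma.** *The leading term of a non-zero central element is a scalar multiple of some $X_\mu$. This monomial has level $\mu$ and height $4\operatorname{ht}\mu$.*

*Proof.* The leading term is central in $\operatorname{Gr}U_q$. There, each generator commutes with each monomial up to a power of $q$. Hence every monomial $F^aK_\nu E^b$ of the leading term is itself central.

Commutation with the torus gives $|a|=|b|$. By (1.2.1), commutation with $E_{\beta_k}$ gives
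$$\Big(\nu+\sum_{l<k}b_l\beta_l-\sum_{l>k}b_l\beta_l,\ \beta_k\Big)=0.\tag{2.1.1}$$
Let $\mu=\frac12(|b|-\nu)$ be the level, and put $\mu_k=\mu-\sum_{l\le k}b_l\beta_l$. Then (2.1.1) reads $(\mu_{k-1}+\mu_k,\beta_k)=0$, that is,
$$b_k=\langle\mu_{k-1},\beta_k^\vee\rangle,\qquad \mu_k=s_{\beta_k}\mu_{k-1}.$$
By induction, $\mu_k=s_{i_1}\cdots s_{i_k}\mu$ and $b_k=\langle\mu,\alpha_{i_k}^\vee\rangle$. So $\mu\in P^+$ and $b=b(\mu)$. Taking $k=N$ gives $|b|=\mu-w_0\mu$, whence $\nu=-\mu-w_0\mu$ and the value of the height.

Commutation with the $F_{\beta_k}$ is the same system with $(a,-\sigma\nu)$ in place of $(b,\nu)$. Since $\frac12(|a|+\sigma\nu)=\mu'$, we get $a=b(\mu')$. Thus the monomial is $X_\mu$. Only one $\mu$ occurs, because the degree determines $\mu$. ◇

**2.2. Lemma.** *Every monomial occurring in an element of $\mathcal F^\lambda$ has level $\le\lambda$.*

*Proof.* Multiply a monomial on either side by $E_i$ or by $F_iK_i$, and restore the triangular order. Reordering the $E$'s, reordering the $F$'s and moving the $K$'s do not change the level. A commutator $[E_i,F_i]$ replaces $F_i$ by $K_i^{-1}$ or by $K_i$, so it preserves the level or lowers it by $\alpha_i$.

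Since $E_i$ and $F_iK_i$ have level $0$, the span of the monomials of level $\le\lambda$ is stable under these multiplications. It is also stable under conjugation by the torus, so it is ad-stable by (1.1.1). It contains $K_{-2\lambda}$. ◇

**2.3. Proposition.** *The leading term of $z_\lambda$ is a non-zero multiple of $X_\lambda$.*

*Proof.* Let $\Lambda$ be the finite set of dominant weights $\mu\le\lambda$. The $z_\mu$, $\mu\in\Lambda$, span a space $Y$ of dimension $|\Lambda|$. By the two lemmas, every non-zero element of $Y$ has leading monomial $X_\mu$ for some $\mu\in\Lambda$. An echelon base of $Y$ has $|\Lambda|$ distinct leading monomials, so all of them occur.

In particular, some element of $Y$ has leading monomial $X_\lambda$. For $\mu<\lambda$, the two lemmas show that $z_\mu$ has height at most $4\operatorname{ht}\mu<4\operatorname{ht}\lambda$. The height of $z_\lambda$ is therefore at least $4\operatorname{ht}\lambda$, and its leading monomial can only be $X_\lambda$. ◇

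**2.4.** *Proof of Theorem 1.* By the proposition, $z^\lambda$ has leading monomial $X_\lambda$. Each root vector occurs in exactly one $X_{\varpi_i}$, with exponent $1$. Hence every monomial of $\operatorname{Gr}U_q$ is, up to a scalar, $X_\lambda m$ for a unique pair $(\lambda,m)\in P^+\times\mathcal M$. Namely, $\lambda_i$ is the least exponent in that monomial of a root vector of $X_{\varpi_i}$.

So the $\operatorname{Gr}(z^\lambda m)$ form a base of $\operatorname{Gr}U_q$. Degrees are well ordered, so the $z^\lambda m$ form a base of $U_q$. Moreover, the leading term of any combination of them is a combination of the leading terms of those involved.

By Lemma 2.1, the $\operatorname{Gr}z^\lambda$ span $\operatorname{Gr}Z_q$, and therefore the $z^\lambda$ span $Z_q$. This proves (ii) and (iii). The ideal $\sum U_qz_i$ is spanned by the $z^\lambda m$ with $\lambda\ne0$, which proves (i). ◇

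**Remark 1.** Only leading terms were used. One may therefore subtract any scalars from the $z_i$, and write the factors of the elements of $\mathcal M$ in any order.

**Remark 2.** The variant at roots of one, [5, Theorem 3.3], is incorrect. Let $\epsilon$ have large prime order. By [2], $U_\epsilon$ has finite global dimension, and its center $Z$ is smooth exactly at the central characters of the simple modules of maximal dimension. So $Z$ is singular at the maximal ideal $\mathfrak m$ of the trivial module. If $U_\epsilon$ were free over $Z$, then $U_\epsilon/\mathfrak mU_\epsilon$, and hence $Z/\mathfrak m$, would have finite projective dimension over $Z$. This is a contradiction.

## 3. $A$-forms and specialization.

**3.1.** Put $t=q-1$. Let $U_A$ be the $A$-algebra generated by the $E_i$, $F_i$, $K_\nu$ and $(K_{2\varpi_i}-1)/t$. It is $A$-free. Put $\mathcal F_A=\mathcal F_q\cap U_A$ and $Z_A=Z_q\cap U_A$.

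The usual specialization
$$\phi:\ E_i\mapsto e_i,\qquad F_iK_i\mapsto f_i,\qquad (K_{2\nu}-1)/t\mapsto2\nu\in\mathfrak h$$
identifies the part of $U_A$ with levels in $P$, taken modulo $t$, with $U(\mathfrak g)$. By Lemma 2.2 it restricts to an equivariant homomorphism $\phi:\mathcal F_A\to U(\mathfrak g)$ with kernel $t\mathcal F_A$. Clearing denominators minimally and specializing gives the following rule.

**(S)** *Suppose the specializations of some elements of $\mathcal F_A$ are independent over $\mathbb C$, resp. $Z(\mathfrak g)$. If a combination of these elements over $\mathbb C(q)$, resp. $Z_q$, lies in $\mathcal F_A$, then its coefficients lie in $A$, resp. $Z_A$.*

A *lattice* will mean a $U_A$-stable free $A$-form of a finite dimensional $U_q$-module of type 1, such as $V_A(\mu)=U_Av_\mu$. We write $Y[\mu]$ for the highest weight vectors of weight $\mu$ in a module $Y$.

**(L)** *For a lattice $Y$, the map $Y[\mu]\to(Y/tY)[\mu]$ is onto, and $Y=\bigoplus_\mu V_A(\mu)\otimes Y[\mu]$. In particular, surjections of lattices split.*

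Indeed, $Y[\mu]$ is a direct summand of the $A$-module $Y$. Its rank is $\dim(Y/tY)[\mu]$, because specialization preserves characters. This gives the first assertion, and the others follow by Nakayama's lemma.

**3.2.** Let $R$ be the universal $R$-matrix with Cartan factor $q^{(\,,\,)}$. For a lattice $V$, let $L_V\in\operatorname{End}V\otimes U_q$ be the image of $R_{21}R$. We use four standard facts. For the first see [3] or [11], and for the others see [8] or [17].

1. The map $f\mapsto(f\otimes\mathrm{id})L_V$ is equivariant. For $V=V_A(\lambda)^*$, the entries of $L_V$ form a base of $\mathcal F^\lambda$.
2. One has $L_{V\otimes W}=R_{12}^{-1}(L_V)_{13}R_{12}(L_W)_{23}$, and $R\equiv1\pmod t$ on $V\otimes W$.
3. The entries of $L_V-1$ lie in $tU_A$ and are killed by the counit $\varepsilon$. The matrix $(L_V-1)/t$ specializes to the image of $2\Omega$, where $\Omega$ is the Casimir tensor.
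4. The quantum trace of $L_V$ is central. It acts on $V_q(\xi)$ by the character of $V$ evaluated at $q^{2(\xi+\rho)}$.

Let $\mathcal O^\lambda$ be the $A$-span of the entries of $L_{V_A(\lambda)^*}$, and let $\mathcal O=\bigoplus\mathcal O^\lambda$. From now on, $z_\lambda\in\mathcal O^\lambda$ is normalized as the quantum trace.

Let $G$ be the simply connected group of $\mathfrak g$, acting on itself by conjugation. Send each entry of $L_V$ to the corresponding coefficient of $V/tV$. By fact 1 and (L), this defines an equivariant surjection $x\mapsto\bar x$ from $\mathcal O$ to $\mathbb C[G]$, with kernel $t\mathcal O$. It maps $\mathcal O^\lambda$ onto the space $C^\lambda$ of coefficients of $V(\lambda)^*$, and $z_i$ to the character $\chi_i$ of $V(\varpi_i)^*$.

By fact 2, the entries of $L_{V\otimes W}$ are obtained from the products of entries of $L_V$ and $L_W$ by a square matrix over $A$ congruent to $1$ modulo $t$. So $\mathcal O$ is an algebra, $x\mapsto\bar x$ is multiplicative, and $\mathcal O^\lambda\mathcal O^\mu\subset\bigoplus_{\kappa\le\lambda+\mu}\mathcal O^\kappa$. This is the familiar reflection equation algebra, cf. [14].

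Put $I=\mathcal O\cap\ker\varepsilon$, and identify $S(\mathfrak g)$ with $\mathbb C[\mathfrak g]$ by $2\Omega$. By fact 3, for $x\in I$ the element $\phi(x/t)$ is the differential of $\bar x$ at $1$. Taking products, we obtain for $x\in I^k$
$$x\in t^k\mathcal F_A,\qquad\phi(x/t^k)\in U_k,\qquad\bar x\circ\exp=p+(\text{terms of degree}>k),\tag{3.2.1}$$
where $p\in S^k(\mathfrak g)$ is the symbol of $\phi(x/t^k)$. This is an instance of Drinfeld's quantum duality principle.

**3.3.** Fix $\mu\in P^+$ and put $r=\dim V(\mu)_0$. The following is essentially Baumann's argument [1], carried out at $q=1$.

**Proposition.** *There are weights $\lambda^j\in P^+$ and elements $m_j\in\mathcal O^{\lambda^j}[\mu]$, $1\le j\le r$, such that for every $\lambda\in P^+$ the $z^\nu m_j$ with $\nu+\lambda^j\le\lambda$ form an $A$-base of $\bigoplus_{\kappa\le\lambda}\mathcal O^\kappa[\mu]$.*

*Proof.* By (L) and Nakayama's lemma, it is enough to work in $\mathbb C[G]$. View $\mathbb C[G][\mu]$ as the space of equivariant maps $G\to E=V(\mu)^*$. Those in $C^\lambda[\mu]$ are the traces $g\mapsto\operatorname{tr}(\Phi g)$ of intertwiners $\Phi:V(\lambda)^*\to V(\lambda)^*\otimes E$.

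Restrict such a map to the maximal torus and take the coefficient of $e^{-\lambda}$. This is the diagonal entry of $\Phi$ at the lowest weight vector. By the theorem of Parthasarathy, Ranga Rao and Varadarajan [16], it identifies $C^\lambda[\mu]$ with
$$E_0^\lambda=\{v\in E_0:\ e_i^{\lambda_i+1}v=0\text{ for all }i\}.$$

The dual canonical base [15] provides a base $v_1,\dots,v_r$ of the zero weight space $E_0$ such that each $E_0\cap\ker e_i^k$ is spanned by a part of it. Let $\lambda^j$ have coordinates $\max\{k:e_i^kv_j\ne0\}$. Then $E_0^\lambda$ has base $\{v_j:\lambda-\lambda^j\in P^+\}$.

Let $\bar m_j\in C^{\lambda^j}[\mu]$ correspond to $v_j$. The product $\chi^\nu\bar m_j$ lies in $\bigoplus_{\kappa\le\nu+\lambda^j}C^\kappa$, and its coefficient of $e^{-\nu-\lambda^j}$ is $v_j$. Only the top component contributes to that coefficient. Hence the top components of these products form a base of each $C^\lambda[\mu]$. ◇

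**3.4.** *Proof of Theorem 2.* By Kostant [12], $S(\mathfrak g)[\mu]$ is free over $S(\mathfrak g)^G$ on $r$ homogeneous harmonic polynomials $p_j$, of degrees $d_j$. Choose a lattice $X\subset I$ with $\phi(X/t)=\mathfrak g$. Applying (L) to the span $X^{d_j}$ of the products of $d_j$ elements of $X$, we find $x_j\in X^{d_j}[\mu]$ with
$$\phi(x_j/t^{d_j})=\operatorname{sym}p_j.$$
The $x_j$ have the required specializations, while the $m_j$ form a base over $Z_q$. We shall construct elements with both properties.

In terms of column vectors, Proposition 3.3 gives $x=Mm$, where $M$ is an $r\times r$ matrix over $A[z_1,\dots,z_n]$. Since $z_i-\varepsilon(z_i)\in tZ_A$, the matrix $M$ is congruent modulo $tZ_A$ to the complex matrix $M_0=\bar M(1)$.

The matrix $M_0$ is invertible. Indeed, by (3.2.1) the series $\bar x_j\circ\exp$ has lowest term $p_j$. Arguing degree by degree, we see that these series form a base of $\mathbb C[[\mathfrak g]][\mu]$ over the invariant formal series. Expanding the $\bar m_j\circ\exp$ in this base gives a right inverse of $\bar M\circ\exp$, which we evaluate at $0$.

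After replacing $m$ by $M_0m$, we have $M\equiv1\pmod{tZ_A}$. Fix $\ell>\max d_j$, and perform Gaussian elimination over $Z_A/t^\ell Z_A$. All pivots are congruent to $1$ modulo $t$, so they are units. Lifting the resulting factors to $Z_A$, we get
$$TM\equiv B_-B_+\pmod{t^\ell Z_A},$$
where $B_\pm$ are unitriangular and $T$ is diagonal with $T\equiv1\pmod t$. Put
$$u_j=t^{-d_j}(B_-B_+m)_j.$$
The $u_j$ form a $Z_q$-base of $\mathcal F_q[\mu]$, because $\det B_\pm=1$. Since $B_-B_+m\equiv Tx\pmod{t^\ell\mathcal F_A}$, they lie in $\mathcal F_A$ and $\phi(u_j)=\operatorname{sym}p_j$. These specializations are independent over $Z(\mathfrak g)$. By (S), the $u_j$ form a $Z_A$-base of $\mathcal F_A[\mu]$.

Let $H_A$ be the $\operatorname{ad}U_A$-module generated by the $u_j$, for all $\mu$. As $\mathcal F_A$ is a union of lattices, (L) gives $\mathcal F_A=Z_A\otimes H_A$. ◇

Since $A$ is a direct summand of $Z_A$, we also have $H_A=U_A\cap H_q$, where $H_q=\mathbb C(q)H_A$ satisfies $\mathcal F_q=Z_q\otimes H_q$.

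**3.5. Example.** Let $\mathfrak g$ have type $G_2$ and highest root $\theta$. Let $H_q=\bigoplus(H_q\cap\mathcal F^\lambda)$ be as in [5, 1.8], so that it is a complement to the ideal of the $z_i$ in the Joseph–Letzter graded algebra. We show that $H_A=U_A\cap H_q$ does not generate $\mathcal F_A$ over $Z_A$.

For $\mu=\theta$ we have $E_0=\mathfrak h$, and the weights $\lambda^j$ are $\varpi_1,\varpi_2$. So $H_q[\theta]$ is spanned by $m_1$ and $m_2$. Normalize them so that $\bar m_i\circ\exp$ is the derivative of $\chi_i\circ\exp$ along $e_\theta$, where $\chi_1,\chi_2$ have dimensions $7$ and $14$. Each non-zero element of $H_q[\theta]$ is a scalar multiple of some $x=a_1m_1+a_2m_2$, with $a_1,a_2\in A$ not both in $tA$.

The sums of the squares and of the fourth powers of the long roots are respectively $3$ and $9$ times those of the short roots. So the terms of degrees $2$ and $4$ of $(\bar a_1\chi_1+\bar a_2\chi_2)\circ\exp$ are non-zero invariants multiplied by $\bar a_1+4\bar a_2$ and $\bar a_1+10\bar a_2$. These factors cannot both vanish. Hence $\bar x$ vanishes to order at most $3$ at $1$.

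Choose $y_1,\dots,y_{14}\in I$ such that the $\phi(y_i/t)$ form a base of $\mathfrak g$. Taylor expansion in $\mathbb C[G]$, repeated for each power of $t$, gives
$$x\equiv\sum_{j+|\gamma|\le3}c_{j\gamma}\,t^jy^\gamma\pmod{t^4\mathcal F_A}.$$
Here $y^\gamma$ is an ordered monomial of length $|\gamma|$, and the $c_{j\gamma}\in\mathbb C$ are not all zero. Let $k$ be the least value of $j+|\gamma|$ which occurs. By the PBW theorem, $\phi(x/t^k)$ is a non-zero element of $U_3$.

Thus $\phi(H_A[\theta])\subset U_3$. But $G_2$ has exponents $1$ and $5$, so $U_3[\theta]\subset Z(\mathfrak g)e_\theta$. On the other hand, $\phi(\mathcal F_A[\theta])$ contains the harmonic element of degree $5$.

## 4. The $A_n$ case.

**4.1.** Let $G=SL(V)$ with $V=V(\varpi_1)^*$, and let $\mathcal F_{A,\lambda}=\mathcal F_A\cap\bigoplus_{\kappa\sqsubseteq\lambda}\mathcal F^\kappa$. Put $c_s(g)=\operatorname{tr}\Lambda^sg$ for $g\in\operatorname{End}V$, so that $\chi_s=c_s$ on $G$.

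**Lemma.** *For $1\le s\le n$ there is $D_s\in Z_A$ such that $t^{s+1}D_s-z_s$ is a linear combination of $1,z_1,\dots,z_{s-1}$, and $\phi(D_s)\in U_{s+1}$ has as symbol a non-zero multiple of $c_{s+1}$.*

*Proof.* On $G$ we have $\sum_{j\ge0}c_j(g-1)=\det g=1$. Hence
$$\psi_s(g):=\sum_{1\le j\le s}c_j(g-1)=-\sum_{j>s}c_j(g-1).$$
By the first expression, $\psi_s$ is $\chi_s$ plus a linear combination of $1,\chi_1,\dots,\chi_{s-1}$. Write the same combination of $1$ and the $z_j$ as $t^dD_s$, with $D_s\in Z_A\setminus tZ_A$. By fact 4 and the second expression, $t^dD_s$ acts on $V_A(\xi)$ by
$$-(2t)^{s+1}c_{s+1}(\xi+\rho)+O(t^{s+2}).$$
The element $D_s$ preserves every $V_A(\xi)$, and $\phi(D_s)\neq0$ acts non-trivially on some $V(\xi)$. Therefore $d=s+1$. The classical Harish-Chandra isomorphism now gives the degree and the symbol of $\phi(D_s)$. ◇

**4.2.** *Proof of Theorem 3.* Let $\mathcal H^\kappa\subset\mathcal O^\kappa$ be the lattice generated by the elements $m_j$ of 3.3 with $\lambda^j=\kappa$, for all $\mu$.

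Filter $\mathbb C[G]$ by the degree in the matrix entries. The graded algebra is $\mathbb C[\operatorname{End}V]/(c_{n+1})$, and by Cauchy's formula the $k$-th term of the filtration is $\bigoplus_{h(\kappa)\le k}C^\kappa$. By Proposition 3.3, this graded algebra is free over $\mathbb C[c_1,\dots,c_n]$ on the spaces $\bar{\mathcal H}^\kappa$, placed in degree $h(\kappa)$. So we have a graded isomorphism
$$\bigoplus_\kappa\bar{\mathcal H}^\kappa\ \simeq\ \mathbb C[\operatorname{End}V]/(c_1,\dots,c_{n+1})=\mathbb C[\mathfrak g]/(c_2,\dots,c_{n+1}).\tag{4.2.1}$$

Let $L=L_{V_A(\varpi_1)^*}$, and let $X\subset I$ be the lattice spanned by the entries of $L-1$. The projection $X^k\to\bigoplus_{h(\kappa)=k}\mathcal O^\kappa$ is onto modulo $t$, hence onto. By (L) it has an equivariant section $\tau$. For $h(\kappa)=k$, put
$$H_A^\kappa=t^{-k}\tau(\mathcal H^\kappa)\subset\mathcal F_A.$$

Let $y\in\mathcal H^\kappa$. Write $\tau(y)=p(L-1)$, where $p$ is a homogeneous non-commutative polynomial of degree $k$ over $A$, and let $\bar p$ be its commutative image at $t=0$. Then $\bar p$ represents $\bar y$ in $\mathbb C[\operatorname{End}V]/(c_{n+1})$. By (3.2.1), $\bar p|_{\mathfrak g}$ is also the symbol of $\phi(t^{-k}\tau(y))\in U_k$.

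By (4.2.1), bases of the $H_A^\kappa$ therefore specialize to elements whose symbols form a homogeneous base of $\mathbb C[\mathfrak g]$ modulo $(c_2,\dots,c_{n+1})$. By Kostant's theorem, these symbols form a base of $\mathbb C[\mathfrak g]$ over $\mathbb C[c_2,\dots,c_{n+1}]$. Together with Lemma 4.1, this proves the formula for $U_k$.

Finally, $t^{z(\nu)}\tau(y)D^\nu$ agrees with $yz^\nu$ modulo the $\mathcal F^\eta$ with $h(\eta)<h(\kappa+\nu)$. By Proposition 3.3 and induction on $\lambda$, the $H_A^\kappa D^\nu$ with $\kappa+\nu\sqsubseteq\lambda$ span $\bigoplus_{\eta\sqsubseteq\lambda}\mathcal F^\eta$ over $\mathbb C(q)$. We have just seen that their bases have independent specializations. So (S) gives the formula for $\mathcal F_{A,\lambda}$. ◇

**Remark.** By (4.2.1), the generalized exponents of $\mu$ are the numbers $h(\lambda^j)$. Thus the formula of Lascoux, Leclerc and Thibon is a consequence of the proof. At the level of characters, its derivation from Cauchy's formula is due to Lecouvey and Lenart [13, Section 3].

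## BIBLIOGRAPHY

1. P. BAUMANN. *Another proof of Joseph and Letzter's separation of variables theorem for quantum groups*, Transform. Groups, 5, (2000), 3–20.
2. K.A. BROWN and K.R. GOODEARL. *Homological aspects of Noetherian PI Hopf algebras and irreducible modules of maximal dimension*, J. Algebra, 198, (1997), 240–265.
3. P. CALDERO. *Éléments ad-finis de certains groupes quantiques*, C. R. Acad. Sci. Paris, Série I, 316, (1993), 327–329.
4. P. CALDERO. *On the $q$-commutations in $U_q(\mathfrak n)$ at roots of one*, J. Algebra, 210, (1998).
5. P. CALDERO. *On harmonic elements for semi-simple Lie algebras*, arXiv:math/0012092.
6. C. DE CONCINI and V.G. KAC. *Representations of quantum groups at roots of 1*, Progress in Math., 92, (1990), 471–506.
7. C. DE CONCINI, V.G. KAC and C. PROCESI. *Some remarkable degenerations of quantum groups*, Comm. Math. Phys., 157, (1993), 405–427.
8. V.G. DRINFELD. *On almost cocommutative Hopf algebras*, Leningrad Math. J., 1, (1990), 321–342.
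9. V. FUTORNY and J.T. HARTWIG. *De Concini–Kac filtration and Gelfand–Tsetlin generators for quantum $\mathfrak{gl}_N$*, arXiv:1203.4793.
10. A. JOSEPH and G. LETZTER. *Separation of variables for quantized enveloping algebras*, Amer. J. Math., 116, (1994), 127–177.
11. S. KOLB. *Quantum symmetric pairs and the reflection equation*, Algebr. Represent. Theory, 11, (2008), 519–544.
12. B. KOSTANT. *Lie group representations on polynomial rings*, Amer. J. Math., 85, (1963), 327–404.
13. C. LECOUVEY and C. LENART. *Combinatorics of generalized exponents*, arXiv:1707.03314.
14. I. LOSEV, A. TSYMBALIUK and T. VU. *On De Concini–Kac forms of quantum groups*, arXiv:2601.06696.
15. G. LUSZTIG. *Introduction to quantum groups*, Progress in Math., 110, Birkhäuser, (1993).
16. K.R. PARTHASARATHY, R. RANGA RAO and V.S. VARADARAJAN. *Representations of complex semi-simple Lie groups and Lie algebras*, Ann. of Math., 85, (1967), 383–429.
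17. C. VOIGT and R. YUNCKEN. *Complex semisimple quantum groups and representation theory*, Lecture Notes in Math., 2264, Springer, (2020).

Keywords: quantized enveloping algebra, center, Gröbner base, harmonic space, specialization.
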